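\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RePair}{\textnormal{\textsf{Re-Pair}}\xspace}
\newcommand{\Oh}{\mathcal{O}}

\title{Entropy bounds for \RePair on low-entropy strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The grammar compressor \RePair is known to store a string $S$ of length $n$ over $\sigma$ letters in $1.5nH_k(S)+o(n\log\sigma)$ bits for $k=o(\log_\sigma n)$. On highly compressible strings the second term can be exponentially larger than the first. We remove it: for every string, every $k$ and every $\varepsilon\in(0,1]$, the same encodings take at most
\[
(1.5+\varepsilon)\,nH_k(S)+(\sigma^k\log n)^{\Oh(1/\varepsilon)}
\]
bits. If \RePair is stopped early, or its grammar is encoded in the manner of Kieffer and Yang, the factor is $1+\varepsilon$. The bounds hold against all finite-state models, and they fail for general irreducible grammars. Both the factors and the order $1/\varepsilon$ of the exponent are optimal, already for binary strings. We also determine the exact factors in the range $k\le\alpha\log_\sigma n$, for every $0<\alpha<1$, when an additive $o(n\log\sigma)$ is allowed. The main tool is a bound on the entropy of \RePair's parsings that does not pay for the entropy of the phrase lengths.
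\end{abstract}

\section{Introduction}

A grammar compressor describes its input by a context-free grammar that generates only this string, and then writes the grammar in binary. One of the most successful is \RePair~\cite{LM}, which repeatedly replaces a most frequent pair of adjacent symbols by a new nonterminal. Its output is usually compared with the $k$-th order empirical entropy $H_k$. For a string $S$ of length $n$ over $\sigma$ letters and $k=o(\log_\sigma n)$, Ga\'nczorz~\cite{G18} proved that \RePair with practical encodings uses at most $1.5nH_k(S)+o(n\log\sigma)$ bits, and that stopping it early lowers the factor to $1$.

The additive term in these bounds is at least of order $n/\log n$, whatever the entropy of $S$. A binary string with $\sqrt n$ ones has $nH_0(S)=\Oh(\sqrt n\log n)$, yet the guarantee for it is almost linear. Bannai et al.~\cite[Sec.~1]{BHH} point out that the known entropy bounds for grammar compressors therefore say nothing useful about low-entropy inputs. For the class of irreducible grammars~\cite{KY} some polynomial term is unavoidable, see Section~\ref{sec:lower}. We show that \RePair itself does much better.

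\paragraph{Our contribution}
We study the variants of \RePair listed in Table~\ref{tab} and defined in Section~\ref{sec:enc}. The \emph{stopped} variant halts as soon as no pair occurs more than $\log^2n$ times. The others run to the end and differ in the encoding of the grammar.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
variant & $\lambda=\lambda(0)$ & $\lambda(\alpha)$\\
\hline
stopped; pruned encoding & $1$ & $(1+\alpha)/(1-\alpha)$\\
incremental encoding & $3/2$ & $\max\{3/2,\,1+\alpha\}/(1-\alpha)$\\
entropy encoding & $3/2$ & $(3+\alpha)/(2-2\alpha)$\\
naive and fully naive encoding & $2$ & $2/(1-\alpha)$\\
\hline
\end{tabular}
\caption{The factors in front of $nH_k(S)$. All of them are optimal.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every string $S$, every $k\ge0$ and every $\varepsilon\in(0,1]$, each variant in Table~\ref{tab} outputs at most
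\[
(\lambda+\varepsilon)\,nH_k(S)+(\sigma^k\log n)^{C/\varepsilon}
\]
bits. More generally, if a finite-state model with $s$ states assigns probability $2^{-E}$ to $S$, then the output has at most $(\lambda+\varepsilon)E+(s\log n)^{C/\varepsilon}$ bits.
\end{theorem}

The algorithms do not depend on $k$, $\varepsilon$ or the model. Thus for fixed $\sigma$ and $k$ the output is at most $(\lambda+o(1))nH_k(S)$ whenever $nH_k(S)$ is superpolylogarithmic. For $k=o(\log_\sigma n)$ we can take $\varepsilon=2C\log(\sigma^k\log n)/\log n$ and obtain
\[
\Bigl(\lambda+\Oh\Bigl(\frac{k\log\sigma+\log\log n}{\log n}\Bigr)\Bigr)\,nH_k(S)+\sqrt n\enspace,
\]
which implies the earlier bounds $\lambda nH_k(S)+o(n\log\sigma)$.

Theorem~\ref{thm:main} is optimal up to the value of $C$, which we do not determine. Theorem~\ref{thm:opt} shows that $\lambda$ cannot be lowered even for binary strings, and that both $\log n$ and $\sigma^k$ must be raised to a power $\Omega(1/\varepsilon)$. Theorem~\ref{thm:range} treats long contexts: for $k\le\alpha\log_\sigma n$ the output is at most $\lambda(\alpha)nH_k(S)+o(n\log\sigma)$, and no smaller factor works for all alphabets. The lower bounds hold however ties between pairs are broken.

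Theorem~\ref{thm:main} rests on a new estimate for parsings. The general estimate of~\cite[Thm.~1]{G18} pays for the lengths of the phrases, which can cost $\log(n/c)$ bits for each of $c$ phrases. We show that for the parsings made by \RePair this cost can be avoided.

\begin{theorem}\label{thm:parsing}
Let $Y$ be a parsing of $S$ whose phrases are nodes of the derivation tree built by \RePair. Then for every $k\geq 0$
\[
|Y|H_0(Y)\le nH_k(S)+\Oh\bigl(|Y|(k\log\sigma+\log\log n)\bigr)\enspace.
\]
More generally, $|Y|H_0(Y)\le E+C_0|Y|\log(s\log n)$ for $E$ and $s$ as in Theorem~\ref{thm:main} and an absolute constant $C_0$.
\end{theorem}

\paragraph{Related results}
Navarro and Russo~\cite{NR} obtained the factor $2$ for the fully naive encoding. Ochoa and Navarro~\cite{ON} obtained the factor $1$ for all irreducible grammars under the encoding of Kieffer and Yang~\cite{KY}. Like~\cite{G18}, both papers assume $k=o(\log_\sigma n)$ and have an additive $o(n\log\sigma)$. The example in~\cite{G18} showing that $3/2$ is tight needs $\sigma=\Theta(n)$. For $k=\alpha\log_\sigma n$, Ga\'nczorz~\cite{G19} proved a lower bound of $1/(1-\alpha)$ on the factor for a wide class of dictionary compressors. By Theorem~\ref{thm:range} the true factors for \RePair are strictly larger.

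Kosaraju and Manzini~\cite{KM} introduced multiplicative entropy bounds for low-entropy strings. With respect to $H_0$ they proved the factor $8$ for \textsf{LZ77} and the factor $3$ for \textsf{LZ78} combined with run-length coding. They also showed that no constant works for plain \textsf{LZ78}, or for \textsf{LZ77} when $k\ge1$. Unlike ours, their notion allows no polylogarithmic additive term. Multiplicative bounds for all $k$ are known for compressors based on the Burrows--Wheeler transform~\cite{M}.

We borrow several ideas. Bounding entropy through weights on phrases follows~\cite{KM,G18}, and the accounting behind the factor $3/2$ (Lemma~\ref{lem:enc}) is taken from~\cite{G18}. That \RePair turns a unary run into the binary expansion of its length was used for lower bounds in~\cite{CLL,HJL}. Our lower bounds also use pairs that occur exactly twice, as in~\cite{G18}, and de Bruijn-like strings, as in~\cite{G19}.

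\section{Strings, models and parsings}\label{sec:def}

The input $S$ has length $n\ge4$ and alphabet $\{1,\dots,\sigma\}$, where $\sigma\ge2$ and every letter occurs. Logarithms are binary. For a word $X$, let $|X|_a$ be the number of occurrences of $a$, and let $|X|H_0(X)=\sum_a|X|_a\log(|X|/|X|_a)$. We set $nH_k(S)=\sum_{|x|=k}|S_x|H_0(S_x)$, where $S_x$ lists the letters that follow the occurrences of $x$ in $S$. Recall that $H_k(S)\le H_0(S)\le\log\sigma$.

A \emph{finite-state model} is a deterministic automaton with $s$ states, together with a distribution $P(\cdot\mid q)$ on letters for each state $q$. Let $q_i$ be the state before $S[i]$ is read. The \emph{cost} of $S$ is $E=-\sum_i\log P(S[i]\mid q_i)$, and we assume that it is finite. Throughout,
\[
M=s\log n\ge2\enspace.
\]
There is a model with $E=nH_k(S)$ and $s=\sigma^k+k\le2\sigma^k$. It has $k$ states that produce the first $k$ letters of $S$ with probability $1$, and one state for each context of length $k$, carrying the empirical distribution. So it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:parsing} for models.

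A \emph{parsing} $Y$ of $S$ is a factorisation into nonempty \emph{phrases}, viewed as a word whose letters are the phrases. We use Gibbs' inequality in the following form.

\begin{lemma}\label{lem:gibbs}
Consider a set of descriptions with nonnegative weights of total at most $1$. If each position of a word $X$ is assigned a description that determines its letter, then $|X|H_0(X)$ is at most the sum of $-\log(\text{weight})$ over the positions.
\end{lemma}

In particular, the values $|X'|H_0(X')$ of disjoint subsequences $X'$ of $X$ sum to at most $|X|H_0(X)$. Directly from the definition, $|X|H_0(X)\ge|X|\log(|X|/c)$ if no letter occurs more than $c$ times. The general estimate for parsings is as follows.

\begin{lemma}[cf.~{\cite[Thm.~1]{G18}}]\label{lem:generic}
Every parsing $Y$ with $c$ phrases satisfies $cH_0(Y)\le E+c\log s+c\log(\mathrm en/c)$.
\end{lemma}

\RePair maintains a \emph{working string} $W$, initially $S$. A step chooses a most frequent pair, replaces its occurrences from left to right by a new nonterminal, and records the rule. The algorithm ends when no pair has two disjoint occurrences. Let $f(W)$ be the largest number of occurrences of a pair in $W$, overlaps included. Implementations differ in whether they count overlaps. Under either convention each step replaces at least $\max\{2,f(W)/2\}$ occurrences, and $f(W)\le2$ at the end. The upper bounds use nothing else about the choice of pairs.

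Letters and nonterminals are called \emph{symbols}, and $\exp(X)$ is the expansion of $X$ into letters. We identify an occurrence of a symbol with the interval of $S$ that it covers. By the next lemma, the entropy of a parsing into symbols is the same whether we compare the symbols or their expansions.

\begin{lemma}[cf.~\cite{NR}]\label{lem:unique}
Two factors of a working string with the same expansion are equal. Distinct symbols have distinct expansions.
\end{lemma}

\section{Entropy bounds for \RePair}\label{sec:bounds}

\subsection{Encodings of the grammar}\label{sec:enc}

Consider a grammar with starting string $S'$ and $N$ rules of length two. Its size is $g=|S'|+2N$, and $\sigma+N\le g\le n$. An entropy coder stores a word $X$ of at most $g$ symbols in $|X|H_0(X)+\Oh(g)$ bits; for instance, use a Huffman code and write the frequencies in unary. The first four encodings below are those of~\cite{G18}. Each encoding takes the stated number of bits plus a nonnegative $\Oh(g)$ term.
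\begin{itemize}
\item \emph{Fully naive}: $g\log(\sigma+N)$. All symbols get codes of equal length.
\item \emph{Naive}: $|S'|H_0(S')+2N\log(\sigma+N)$. Only the starting string is entropy coded.
\item \emph{Incremental}: $|S'|H_0(S')+N\log(\sigma+N)$. The rules are sorted by their first symbols, which are stored as differences.
\item \emph{Entropy}: $gH_0(S_G)$, where $S_G$ is the concatenation of $S'$ and all right-hand sides.
\item \emph{Pruned}: $|Y|H_0(Y)$. We traverse the derivation from left to right and expand only the first occurrence of each nonterminal. We store the shape of the resulting forest and entropy code its sequence $Y$ of $|S'|+N$ leaves. This is in essence the encoding of~\cite{KY}.
\end{itemize}

Let $W^\circ$ be the first working string with $f(W^\circ)\le\log^2n$, and let $N^\circ$ be the number of rules created up to that point. The \emph{stopped} variant outputs this grammar in the naive, incremental or entropy encoding. From now on $S'$, $N$ and $g$ refer to the final grammar, and
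\[
w=|W^\circ|,\qquad \eta=wH_0(W^\circ),\qquad r=w+N^\circ\log n\enspace.
\]

\begin{lemma}\label{lem:enc}
We have $g\le w+2N^\circ$. Up to an additive $\Oh(r)$, the output has at most
\begin{itemize}
\item $\eta$ bits for the stopped variant;
\item $w\log w$ bits for the naive and fully naive encodings;
\item $|S'|H_0(S')+\frac12(w-|S'|)\log w$ bits for the incremental encoding;
\item $\frac12\eta+\frac12w\log w$ bits for the entropy encoding.
\end{itemize}
\end{lemma}

\subsection{Upper bounds}\label{sec:upper}

To prove Theorem~\ref{thm:main} we bound the entropy of each working string from both sides. If no pair is frequent, the entropy is at least about $\frac12|W|\log|W|$. By Theorem~\ref{thm:parsing} it is at most $E+\Oh(|W|\log M)$. This bounds $|W|$ at every moment in terms of $E$, $M$ and $f(W)$. It follows that $r$ and $w\log M$ are small compared with $E$, that $\eta$ is at most about $E$, and that $w\log w$ is at most about $2E$. Lemma~\ref{lem:enc} then gives the theorem.

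When $\sigma^k$ is polynomial in $n$, the loss per phrase is no longer of lower order, and it changes the factor.

\begin{theorem}\label{thm:range}
Fix $0<\alpha<1$. For $k\le\alpha\log_\sigma n$, each variant in Table~\ref{tab} outputs at most $\lambda(\alpha)nH_k(S)+o(n\log\sigma)$ bits. For each variant this statement becomes false if $\lambda(\alpha)$ is replaced by a smaller constant.
\end{theorem}

\subsection{Lower bounds}\label{sec:lower}

We first note that Theorems~\ref{thm:main} and~\ref{thm:parsing} depend on how the grammar is built. Take the rules $X_2\to aa$ and $X_i\to X_{i-1}a$ for $3\le i\le t$, with starting string $X_2X_2X_3X_3\cdots X_tX_tb$. The expansions are distinct, every nonterminal is used at least twice, and no pair repeats, so this grammar is irreducible. It generates $a^{n-1}b$, for which $nH_0=\Oh(\log n)$. Its starting string, however, has length $\Theta(\sqrt n)$ and total entropy $\Theta(\sqrt n\log n)$.

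For \RePair we have the following counterpart of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:opt}
Let $0<\varepsilon\le1/12$. For each variant in Table~\ref{tab} there are
\begin{enumerate}
\item[(a)] infinitely many binary strings on which it outputs more than $(\lambda+\varepsilon)nH_0(S)+(\log n)^{1/(3\varepsilon)}$ bits;
\item[(b)] infinitely many strings with $\sigma=n^{\Omega(1)}$ on which it outputs more than $(\lambda+\varepsilon)nH_1(S)+\sigma^{1/(3\varepsilon)}$ bits.
\end{enumerate}
\end{theorem}

Since $H_k\le H_0$, part (a) holds for every $k$. As $\varepsilon$ is arbitrarily small, no factor below $\lambda$ is possible with any polylogarithmic additive term.

One construction gives Theorem~\ref{thm:opt} and the second part of Theorem~\ref{thm:range}. The string spells a table of digits row by row, and a short prefix forces \RePair to merge the digits into aligned blocks. Each resulting symbol reveals its column. The entropy coder pays for this information, whereas the model does not. Over the binary alphabet a row is a run of zeros, and the columns are the binary digits of its length.

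\section{Entropy bound for the parsings of \RePair}\label{sec:parsing}

We now describe the proof of Theorem~\ref{thm:parsing}. In each state of the model fix a most probable letter and call it \emph{predicted}. A position $i$ is a \emph{surprise} if $S[i]$ is not the letter predicted in $q_i$. The surprises cut the remaining positions into $m$ possibly empty intervals, called \emph{stretches}. There are $m-1$ surprises and each costs at least one bit, so $m\le E+1$.

Let $\mu(\ell\mid q)$ be the probability that the model, started in $q$, produces exactly $\ell$ predicted letters and then a surprise. Let $\rho(b\mid q)$ be the probability of the letter $b$ in $q$, conditioned on a surprise (and $0$ if no surprise is possible there). Writing $q_R$ for the state at the start of a stretch $R$, we have
\begin{equation}\label{eq:split}
E\ \ge\sum_{R\text{ not last}}-\log\mu(|R|\mid q_R)\ +\sum_{\text{surprises }i}-\log\rho(S[i]\mid q_i)\enspace.
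\end{equation}

Set
\[
D=2s^2,\qquad\Delta=4D^2,\qquad F=2m(\Delta+1)\enspace.
\]
Let $u$ be a primitive word, that is, not a power of a shorter word, with $|u|\le s$. A \emph{$u$-run} is a maximal interval of $S$ that spells a factor of $u^\infty$ and has length at least $D$. Distinct $u$-runs share fewer than $|u|$ positions, as otherwise their union would spell such a factor. Hence every position lies in at most two $u$-runs.

The first lemma says that the model pays about $\log\ell$ bits for a stretch of length $\ell$, and that long stretches are almost runs.

\begin{lemma}\label{lem:stretch}
\begin{enumerate}
\item[(i)] $\mu(\ell\mid q)\le s/(\ell+1)$ for all $\ell$ and $q$.
\item[(ii)] For each primitive $u$ with $|u|\le s$ there are at most $m$ $u$-runs.
\item[(iii)] There is a set $U$ of at most $s$ primitive words, each of length at most $s$, with the following property. For every stretch $R$ with $|R|\ge D+s$ there are $u\in U$ and a $u$-run $I$ that ends where $R$ ends and satisfies $|R\triangle I|\le s^2$.
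\end{enumerate}
\end{lemma}

The second lemma describes what \RePair does to runs. Let $W^*$ be the first working string with $f(W^*)\le F$. Before $W^*$, a pair that occurs only near the ends of runs is too rare to be chosen. So the period is contracted to one symbol, which is then doubled repeatedly.

\begin{lemma}\label{lem:runs}
For each primitive $u$ with $|u|\le s$, one of the following holds.
\begin{enumerate}
\item[(a)] The total length of the $u$-runs is at most $m\Delta+D(m+2sF)$.
\item[(b)] There are symbols $A_0,\dots,A_J$, with rules $A_{j+1}\to A_jA_j$ and $|\exp(A_0)|<2D$, such that $A_J$ occurs at most $2F$ times in $W^*$. Moreover, every $u$-run $I$ contains a possibly empty interval $K$ with $|I\setminus K|\le\Delta$ that is spelled in $W^*$ by a word
\begin{equation}\label{eq:binary}
A_J^{\,y}A_{j_1}\cdots A_{j_h},\qquad y,h\ge0,\quad J>j_1>\dots>j_h\ge0\enspace.
\end{equation}
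\end{enumerate}
\end{lemma}

A parsing may cut a stretch of length $\ell$ into several pieces, and we cannot afford $\log\ell$ bits for each. By~\eqref{eq:binary}, however, the pieces receive \emph{disjoint ranges of binary digits} of a single number. Together these digits cost about $\log\ell$ bits, which the model has already paid by Lemma~\ref{lem:stretch}(i). Everything else costs $\Oh(\log M)$ bits per phrase on average, and Theorem~\ref{thm:parsing} follows. The full proofs are in Appendix~\ref{app:parsing}.

\appendix
\begin{center}{\Large\sffamily Appendix}\end{center}

\section{Proofs for Section~\ref{sec:def}}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Describe a phrase by its initial state, its length $\ell$ and its letters. Its weight is the product of $1/s$, of $\frac cn(1-\frac cn)^{\ell-1}$, and of the probability of the letters from that state. The lengths contribute $c\log\frac nc+(n-c)\log\frac n{n-c}\le c\log(\mathrm en/c)$ in Lemma~\ref{lem:gibbs}, and the letters contribute $E$.
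\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
If no occurrence replaced in a step crosses an end of a factor, then the step acts on this factor as it would in isolation. (For a pair $XX$ and a factor beginning with $X$, the part of that maximal block of $X$'s lying before the factor has even length.) So every factor of a working string is obtained by applying the replacements made so far to its expansion alone. This gives the first claim.

Suppose that $X'$ is created after $X$ and $\exp(X')=\exp(X)$. Just after $X$ is created, a future occurrence of $X'$ is a factor with at least two symbols and with expansion $\exp(X)$. This contradicts the first claim.
\end{proof}

\section{Proofs for Section~\ref{sec:bounds}}

\subsection{Encodings of the grammar}

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
Each step shortens the working string by at least $2$. Hence
\[
N\le N^\circ+\tfrac12(w-|S'|),\qquad g\le w+2N^\circ,\qquad w\log g\le w\log w+\Oh(N^\circ)\enspace.
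\]
As $\sigma+N\le g\le n$, the bounds for the fully naive, naive and incremental encodings follow.

Consider the entropy encoding. Call a symbol or rule \emph{new} if it is created after $W^\circ$, and \emph{old} otherwise. For an old symbol $X$, let $a_X$ and $b_X$ count its occurrences in the current working string and in the right-hand sides of new rules. Let $\nu$ count all occurrences of new symbols in these two places. From $W^\circ$ on,
\begin{equation}\label{eq:inv}
a_X+2b_X\le|W^\circ|_X,\qquad \sum_Xa_X+2\nu\le w\enspace.
\end{equation}
Indeed, both hold with equality at $W^\circ$. Let a step replace $\varphi\ge2$ occurrences of a pair that contains $c$ copies of $X$ and $i$ new symbols. Then the two left-hand sides change by $c(2-\varphi)\le0$ and $i(2-\varphi)\le0$.

Apply Lemma~\ref{lem:gibbs} to $S_G$ with weights $|W^\circ|_X/(2w)+1/(2g)$. For $X$ occurring in $W^\circ$ put $\kappa_X=\log(w/|W^\circ|_X)\le\log w$. Writing $a_X+b_X=\frac12(a_X+2b_X)+\frac12a_X$ and using~\eqref{eq:inv}, we get
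\begin{align*}
gH_0(S_G)&\le\sum_X(a_X+b_X)\kappa_X+(\nu+2N^\circ)\log g+g\\
&\le\tfrac12\eta+\Bigl(\tfrac12\sum_Xa_X+\nu\Bigr)\log w+\Oh(r)\ \le\ \tfrac12\eta+\tfrac12w\log w+\Oh(r)\enspace.
\end{align*}

For the stopped variant the bound is immediate under the naive and incremental encodings. Under the entropy encoding, use the same weights with $w+2N^\circ$ in place of $g$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $M<n$, since the output always has $\Oh(n\log n)$ bits. Call a quantity \emph{negligible} if it is at most $\varepsilon E+M^{\Oh(1/\varepsilon)}$ for all $\varepsilon\in(0,1]$, with an absolute constant in the exponent. Sums and constant multiples of negligible quantities are negligible.

Let $W$ be any working string and $f=f(W)$. Form the word of the $|W|$ cyclically consecutive pairs of $W$. No pair occurs in it more than $f+1$ times, so its total entropy is at least $|W|\log(|W|/(f+1))$. By Lemma~\ref{lem:gibbs} with product weights, it is at most $2|W|H_0(W)$. Theorem~\ref{thm:parsing} now gives
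\begin{equation}\label{eq:len}
|W|\log\frac{|W|}{(f+1)M^{2C_0}}\le2E\enspace.
\end{equation}
In particular, $|W|\le2E+2(f+1)M^{2C_0}$.

\emph{The rules created before $W^\circ$.} Consider the steps made while $2^i<f\le2^{i+1}$. Before the first of them the length is $\Oh(E+2^iM^{2C_0})$, and each removes more than $2^{i-1}$ symbols. So there are $\Oh(E/2^i+M^{2C_0})$ such steps. Summing over $i\le\log n$ with $2^{i+1}>\log^2n$ yields
\[
N^\circ\log n\le\Oh(E/\log n)+M^{\Oh(1)}\enspace.
\]
The first term is at most $\varepsilon E$ unless $\log n=\Oh(1/\varepsilon)$, and in that case $N^\circ\log n\le n^2\le M^{\Oh(1/\varepsilon)}$. Hence $N^\circ\log n$ is negligible.

\emph{The string $W^\circ$.} Here $f+1\le M^3$, so~\eqref{eq:len} gives $w\log(w/M^{C_1})\le2E$ with $C_1=2C_0+3$. If $w\ge M^{C_1+2/\varepsilon}$, then $w\log M\le\varepsilon E$. Otherwise $w\log M\le M^{C_1+1+2/\varepsilon}$. Thus $w\log M$ is negligible, and therefore so are $r$ and $g\log M$.

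Up to negligible terms we now have $w\log w\le2E$. By Theorem~\ref{thm:parsing} we also have, in the same sense, $\eta\le E$, $|S'|H_0(S')\le E$, and $|Y|H_0(Y)\le E$ for the leaves $Y$ of the pruned encoding. With Lemma~\ref{lem:enc} this settles every variant except the incremental one. For that one, bound half of $|S'|H_0(S')$ by $\frac12|S'|\log w$:
\[
|S'|H_0(S')+\tfrac12(w-|S'|)\log w\le\tfrac12|S'|H_0(S')+\tfrac12w\log w\enspace.
\]
The right-hand side is at most $\frac32E$ plus a negligible term.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:range}]
Use the model with $E=nH_k(S)\le n\log\sigma$ and $s\le2n^\alpha$, and put $T=E/(1-\alpha)$. Every step before $W^\circ$ removes more than $\frac12\log^2n$ symbols, so $N^\circ\le2n/\log^2n$. If $w\le n/\log^2n$, then every variant outputs $o(n)$ bits. Assume therefore that $w>n/\log^2n$. By Lemma~\ref{lem:generic}, every parsing $Y$ with $c\le3w$ phrases satisfies
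\begin{equation}\label{eq:alpha}
cH_0(Y)\le E+\alpha c\log n+\Oh(w\log\log n)\enspace.
\end{equation}

Group the symbols of $W^\circ$ in consecutive pairs. This gives a parsing of $S$ with $\lceil w/2\rceil$ phrases. By Lemma~\ref{lem:unique} no phrase occurs more than $\log^2n+1$ times, so its total entropy is at least $\frac w2(\log n-\Oh(\log\log n))$. Comparing with~\eqref{eq:alpha} gives $w\log n\le(2+o(1))T$. In particular, $r$ and $w\log\log n$ are $o(n\log\sigma)$. Below we omit terms of this order.

We have $w\log w\le2T$, and~\eqref{eq:alpha} gives $\eta\le E+2\alpha T=(1+\alpha)T$. The same bound holds for the pruned encoding, which has at most $w+N^\circ$ leaves. Lemma~\ref{lem:enc} gives $2T$ for the two naive encodings and $\frac{3+\alpha}2T$ for the entropy encoding.

For the incremental encoding put $x=|S'|\log n\in[0,2T]$. By Lemma~\ref{lem:enc} and~\eqref{eq:alpha}, the size is at most
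\[
\min\{x,\ (1-\alpha)T+\alpha x\}+T-x/2\enspace.
\]
This function is linear on $[0,T]$ and on $[T,2T]$. Its values at $0$, $T$ and $2T$ are $T$, $\frac32T$ and $(1+\alpha)T$.
\end{proof}

\subsection{Lower bounds}

\paragraph{The table}
Fix $0<\beta<1$. For an even $V\ge2$ and $b=2^h\ge2$, put
\[
Q=V^b,\qquad B=2\bigl\lceil Q^{2\beta/(1-\beta)}\bigr\rceil,\qquad L=Bb,\qquad v=BQ^2\enspace.
\]
A \emph{block} is a word of $b$ digits from $\{0,\dots,V-1\}$. Define a directed multigraph on the vertices $(j,x)$, where $j\in\{1,\dots,B\}$ is taken cyclically and $x$ is a block. In the \emph{plain} version there is one edge $(j,x)\to(j+1,y)$ for all $j,x,y$. The \emph{twin} version differs only for odd $j$: there are two such edges if the first digit of $x$ and the last digit of $y$ have the same parity, and none otherwise.

Both graphs are connected, and all in-degrees and out-degrees equal $Q$. An Euler tour starting with $j=1$ lists $v$ blocks. We read them as $Q^2$ rows of $B$ blocks, that is, of $L$ columns of digits. Reading the table cyclically, we have:
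\begin{itemize}
\item[(U)] In any window of at most $b$ cyclically consecutive columns, all fillings by digits occur equally often.
\end{itemize}
The only case to check is a twin table and a window that meets both $x$ and $y$ for an odd $j$. Such a window misses the first digit of $x$, and summing over this digit gives (U).

\paragraph{The strings}
We use two ways of spelling digits. In the \emph{large} spelling, digit $d$ in column $j$ is the letter $(j,d)$, and $\$$ is one further letter. In the \emph{binary} spelling $V=2$, digit $d$ in column $j$ is the word $0^{d2^{L-j}}$, column $1$ is additionally preceded by $10^{2^{L+1}}$, and $\$$ is the letter $1$.

For $0\le i\le h$, divide the columns into consecutive \emph{cells of level $i$}, each with $2^i$ columns. Let $x_1,\dots,x_t$ list the spellings of all fillings of all cells of levels $1,\dots,h$, with empty words left out. Then $t\le LQ$, and these fillings have at most $hLQ$ digits in total. The string $S$ is the \emph{prefix} $\$x_1\$x_2\cdots\$x_t\$$, followed by the \emph{main part}, which spells the rows in order.

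We let $Q\to\infty$ in one of two regimes.
\begin{itemize}
\item \emph{Large spelling, with $b$ fixed.} Then $n=(1+o(1))bv$ and $\sigma=LV+1$, so
\begin{equation}\label{eq:sigma}
\log\sigma/\log n\to\beta+(1-\beta)/(2b)\enspace.
\end{equation}
Every letter other than $\$$ has at most $V+1$ distinct successors. Hence
\[
nH_1(S)\le n\log(V+1)+(t+1)\log\sigma=(1+o(1))\,v\log Q\enspace.
\]
\item \emph{Binary spelling, with $\beta\le1/6$.} Then $L\le Q^{2/5+o(1)}$. There are at most $Q^2+2t+1=(1+o(1))Q^2$ ones, each followed by fewer than $2^{L+2}$ zeros. Hence $\log n=(1+o(1))L=v^{\beta+o(1)}$ and
\[
nH_0(S)\le(1+o(1))Q^2(L+4)=(1+o(1))\,v\log Q\enspace.
\]
\end{itemize}
In both regimes $Q>\log^2n$ for large $Q$.

\begin{lemma}\label{lem:lower}
In both regimes, each variant outputs at least $(\lambda(\beta)-o(1))\,v\log Q$ bits on the plain or on the twin string, however ties are broken.
\end{lemma}

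\begin{proof}
We show by induction on $i\le h$ that \RePair reaches \emph{stage $i$}. At this stage every occurrence of a level-$i$ cell with a nonempty spelling is a single symbol, which determines the cell and its filling. Every $x_j$ of lower level is also a single symbol, and the separators $\$$ are untouched. All pairs replaced on the way occur more than $Q$ times.

\emph{Stage $0$.} For the large spelling there is nothing to prove. For the binary spelling, put $A_0=0$. The first $L$ steps create the rules $A_{j+1}\to A_jA_j$ for $j=0,\dots,L-1$. Indeed, at each of these steps $A_jA_j$ has at least $2Q^2$ disjoint occurrences, whereas any other pair occurs at most once for each letter $1$. After these steps a digit $1$ in column $j$ is the symbol $A_{L-j}$, a digit $0$ is empty, and column $1$ is preceded by $1A_LA_L$.

The pairs $1A_L$ and $A_LA_L$ now occur at least $Q^2$ times. By (U), any other pair occurs at most $Q^2/2+t+1$ times. So the next two steps turn $1A_LA_L$ into one symbol $\#$. Then $\#A_{L-1}$ occurs more than $Q^2/2$ times, because it also occurs in the prefix. The pair $A_0\#$ occurs at most $Q^2/2$ times. Any other pair in the main part determines two consecutive digits, so every remaining pair occurs at most $Q^2/4+t+1$ times. Thus $\#A_{L-1}$ is replaced next, which gives stage $0$.

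\emph{From stage $i-1$ to stage $i$.} Call a pair \emph{aligned} if it consists of the two halves of a level-$i$ cell. By (U), each aligned pair has exactly
\[
a_i=Q^2/V^{2^i}+\sum_{e=i}^hV^{2^e-2^i}\ \ge\ Q+1
\]
occurrences, where the sum counts those in the prefix. Occurrences of aligned pairs are pairwise disjoint, so replacing one aligned pair does not affect the counts of the others.

Any other pair without $\$$ spans a boundary between level-$i$ cells and determines the $2^i$ digits centred at this boundary. (In the binary spelling, columns skipped between its two symbols hold zeros and do not include column $1$.) Such a pair occurs in no $x_j$ of level at most $i$, so it has at most $a_i-1$ occurrences. A pair containing $\$$ determines a column of the adjacent word and its digit, so it has at most $1+\sum_{e=1}^hV^{2^e-1}\le Q$ occurrences. Both estimates remain valid while aligned pairs are being replaced. Hence \RePair replaces all aligned pairs before any other pair, and reaches stage $i$.

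\emph{After stage $h$.} At stage $h$ no pair occurs more than $h+1\le\log^2n$ times, so the working string is $W^\circ$. Its main part has one symbol for each block with a nonempty spelling. These are $(1-o(1))v$ symbols, and each of them occurs there $Q$ times. Put $T=\frac12v\log v$. Up to factors $1+o(1)$, which we omit from now on,
\[
v\log Q=(1-\beta)T,\qquad v\log(BQ)=(1+\beta)T\enspace.
\]
Note that if a pair occurs only once in $W^\circ$, then the boundary between its symbols is never removed.

In the plain string, every pair in the main part determines an edge of the graph, so it occurs once. Thus all symbols of the main part, except possibly the first, remain in $S'$. All but at most $BQ$ of these are leaves of the pruned encoding. Therefore the stopped, pruned and incremental variants output at least $v\log(BQ)=(1+\beta)T$ bits.

In the twin string, a pair of the main part occurs once if it spans the boundary after an even-numbered block. The other pairs of the main part consist of an odd-numbered block and the following block. They are disjoint and each occurs exactly twice, so all of them are eventually replaced, except possibly the one at the very beginning. This creates $v/4$ rules. Their nonterminals fill $v/2$ positions of $S'$, each occurring twice, so $|S'|H_0(S')\ge T$. Their right-hand sides have $v/2$ symbols, each occurring at most $Q$ times, and so have total entropy at least $\frac{1+\beta}2T$. Also $g\ge v$ and $N\log(\sigma+N)\ge T/2$. Hence the two naive encodings take at least $2T$ bits, the incremental encoding at least $\frac32T$, and the entropy encoding at least $\frac{3+\beta}2T$.

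Dividing these bounds by $(1-\beta)T$ gives the values $\lambda(\beta)$ of Table~\ref{tab}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:range}]
Let $\lambda'<\lambda(\alpha)$. Choose $\beta<\alpha$ with $\lambda(\beta)>\lambda'$, and then $b$ so large that the limit in~\eqref{eq:sigma} is below $\alpha$. With the large spelling, $k=1$ satisfies $k\le\alpha\log_\sigma n$ for large $Q$. By Lemma~\ref{lem:lower}, the output exceeds $\lambda'nH_1(S)$ by $\Omega(v\log Q)=\Omega(n\log\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Take $\beta=2\varepsilon$, so that $\lambda(\beta)\ge\lambda/(1-\beta)\ge\lambda+2\varepsilon$. By Lemma~\ref{lem:lower}, for large $Q$ the output exceeds $\lambda+\varepsilon$ times the relevant entropy by at least $(\varepsilon-o(1))v\log Q>v$. For (a), use the binary spelling, where $(\log n)^{1/(3\varepsilon)}=v^{2/3+o(1)}$. For (b), use the large spelling with $b\ge1/\varepsilon$, where~\eqref{eq:sigma} gives $\sigma^{1/(3\varepsilon)}\le v^{5/6+o(1)}$.
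\end{proof}

\section{Proofs for Section~\ref{sec:parsing}}\label{app:parsing}

\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
Following predicted letters defines a map on the states. From any state it enters a cycle of some length $c$ within $s-c$ steps.

(i) The claim is trivial for $\ell<s$. Otherwise, the state reached after $\ell$ predicted letters is also reached after $\ell'$ of them, for every $\ell'\in[s-c,\ell]$ with $\ell'\equiv\ell\pmod c$. There are at least $(\ell+1-s)/c+1\ge(\ell+1)/s$ such values. Each satisfies $\mu(\ell'\mid q)\ge\mu(\ell\mid q)$, and $\sum_{\ell'}\mu(\ell'\mid q)\le1$.

(ii) Let $p=|u|$ and let a $u$-run end at a position $e<n$. We claim that the window $[e+1-sp,\,e+1]$ contains a surprise. Two positions of the window have the same state and lie at a distance $d>0$ divisible by $p$. If there is no surprise in the window, then from the first of these positions on, the states and letters repeat with period $d$. So $S[e+1]=S[e+1-d]$, and the run could be extended. This proves the claim.

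The right ends of distinct $u$-runs differ by more than $D-p\ge sp$, so their windows are disjoint. There are $m-1$ surprises, and at most one $u$-run ends at $n$.

(iii) For each cycle of the map, put into $U$ the primitive root of the word predicted along it, read from an arbitrary state of the cycle. After fewer than $s$ initial positions, $R$ spells a factor of $u^\infty$ for some $u\in U$. This factor has length at least $D$, so it lies in a $u$-run $I$. The letter after $R$, if there is one, differs from the predicted letter and so breaks the period. Hence $I$ ends where $R$ ends.

It remains to exclude that $I$ starts more than $s^2$ positions before $R$. Suppose it does, and let $l$ be its first position. Then $R$ is preceded by a surprise $i\ge l+s^2$. Put $p=|u|$. For $j\in I$, the pair $(q_j,\,j\bmod p)$ determines the next such pair, and also whether $j$ is a surprise. Two positions in $[l,l+sp]$, at some distance $0<d\le s^2$, have the same pair. From there on the pairs have period $d$ within $I$. So $i+d$ is a surprise, although it lies in $R$. This is a contradiction.
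\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Let $p=|u|$. Call a symbol \emph{long} if its expansion contains a factor of $u^\infty$ of length $D$. No letter is long. The \emph{first phase} lasts until $W^*$ is reached or the next step would create a long symbol. During this phase every symbol covers fewer than $D$ positions of any $u$-run.

\emph{The pattern.} We maintain a cyclic word $z$, initially $u$. A step is \emph{internal} if its pair occurs in $z^\infty$. Only internal steps change $z$, as follows.
\begin{itemize}
\item If $|z|\ge2$, we perform the replacement on the cyclic word. Here $z$ expands to a cyclic shift of the primitive word $u$, so it contains two distinct symbols. Its maximal blocks of equal symbols, and their left-to-right replacement, are therefore well defined.
\item If $z$ is a single symbol $X$, the step creates a rule $X'\to XX$, and we set $z=X'$.
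\end{itemize}
Internal steps of the first kind shorten $z$, and those of the second kind double its expansion. So the first phase has fewer than $p-1+\log D\le D$ internal steps.

\emph{The cores.} For each $u$-run we maintain its \emph{core}. This is a possibly empty sequence of consecutive symbols of the working string that lies inside the run and is a factor of $z^\infty$. Initially the core is the whole run. It is updated as follows.
\begin{itemize}
\item An internal step with a pair $XX'$, $X\ne X'$. Drop the first symbol of the core if it is $X'$, and the last if it is $X$. No occurrence of the pair crosses an end of what remains, either in the working string or in $z^\infty$. So what remains becomes a factor of the new $z^\infty$.
\item An internal step with a pair $XX$, when $|z|\ge2$. Drop the maximal prefix and the maximal suffix consisting of $X$'s. Each covers at most $p$ positions, and the same conclusion holds.
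\item An internal step when $z=X$. All symbols of the core, except possibly the first and the last, are paired with each other. Drop the exceptions.
\item A maximal sequence of non-internal steps in the first phase. No two symbols of the core are merged with each other, so a symbol can only be absorbed by the symbol adjacent to the core. We drop it when this happens. All symbols dropped at one end lie within a single symbol, which is not long.
\end{itemize}
Each such event removes fewer than $2D$ positions from a core. There are at most $2D$ events, even if we include one internal step directly after the first phase. So at most $\Delta=4D^2$ positions of each run lie outside its core.

\emph{Case 1: the first phase reaches $W^*$.} There are at most $p$ distinct pairs in $z^\infty$, and each occurs at most $F$ times in $W^*$. An occurrence lies in at most two cores, and there are at most $m$ cores by Lemma~\ref{lem:stretch}(ii). So the cores have at most $m+2sF$ symbols in total, each covering fewer than $D$ positions. This gives (a).

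\emph{Case 2: a step before $W^*$ creates the first long symbol $A_0$.} Every step before $W^*$ replaces more than $F/2=m(\Delta+1)$ occurrences. Each occurrence replaced in this step covers at least $D$ positions of some $u$-run, so both of its symbols meet this run. Suppose that the step is not internal. Then one of the two symbols lies outside the core, and covers a position of the run outside the core. The replaced occurrences are disjoint, so there are at most $m\Delta$ of them, a contradiction.

Thus the step is internal. Its pair expands to at least $D>p$ letters, which is possible only if $|z|=1$. After the step every core is a power of $A_0$, and $\exp(A_0)$ is a factor of $u^\infty$ whose length is a multiple of $p$ in $[D,2D)$. Consequently, every maximal block of $A_0$'s lies inside a $u$-run. A run contains at most $\Delta+1$ such blocks, since all but one of them are disjoint from its core. So there are at most $F/2$ blocks in total. For a run $I$, let $K$ be the block containing its core, or the empty interval if the core is empty.

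We claim that from now until $W^*$ there is a common $J$ such that each of these blocks is spelled by a word of the form~\eqref{eq:binary}, and $A_0,\dots,A_J$ occur nowhere else. This holds now with $J=0$. While it holds, any pair that contains some $A_j$ and is different from $A_JA_J$ occurs at most once per block. It therefore has at most $F/2$ occurrences and is not chosen. Replacing $A_JA_J$ by $A_{J+1}$ turns $A_J^{\,y}$ into $A_{J+1}^{\lfloor y/2\rfloor}A_J^{\,y\bmod2}$, which preserves the form. This proves the claim.

Finally, $A_JA_J$ occurs at most $F$ times in $W^*$. So $A_J$ occurs at most $F+F/2$ times, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parsing}]
Let $c=|Y|$. Since $cH_0(Y)\le c\log c$, the claim is trivial if $c\le\log n$ or $E\ge c\log n$. So assume that
\begin{equation}\label{eq:assume}
\log n<c\qquad\text{and}\qquad m\le E+1\le2c\log n\enspace.
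\end{equation}

\emph{Descriptions.} A phrase that contains $t$ surprises is determined by the sequence
\[
q,\ t,\ \ell_0,\ b_1,\ \ell_1,\ \dots,\ b_t,\ \ell_t\enspace,
\]
where $q$ is its initial state, the $b_i$ are the letters at the surprises, and the $\ell_i$ count the predicted letters before, between and after them. The lengths $\ell_1,\dots,\ell_{t-1}$ belong to whole stretches, which we call \emph{inner}. The parts of lengths $\ell_0$ and $\ell_t$ are the \emph{pieces} of the phrase; for $t=0$ there is just one. There are at most $2c$ pieces, and every stretch that is not inner is a disjoint union of pieces.

We describe the length $\ell$ of a piece by a tuple of integers $(a,d,j,J,x,y)$ such that
\begin{equation}\label{eq:rep}
\ell=a+d\,(2^jx+2^Jy),\quad |a|\le2\Delta,\quad1\le d\le2D,\quad0\le j,J\le\log n,\quad0\le x,y\le n\enspace.
\end{equation}
The tuple has weight $1/(Z(x+1)(y+1))$, where $Z$ is chosen so that the weights of all tuples in these ranges sum to $1$. The sums over $x$ and $y$ are harmonic, so $Z\le M^{\Oh(1)}$.

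The weight of a description is the product of the following factors: $1/s$ for $q$; $1/((t+1)(t+2))$ for $t$; the weights of the tuples; $\rho(b_i\mid\cdot)$ for each surprise; and $\mu(\ell_i\mid\cdot)$ for each inner stretch. The states in the last two factors are determined by the preceding entries. Given the preceding entries, the factors for the next entry sum to at most $1$. So the total weight is at most $1$, and Lemma~\ref{lem:gibbs} applies.

\emph{Choice of the tuples.} An empty piece gets $a=x=y=0$. Consider the nonempty pieces of a stretch $R$. If $|R|<D+s$, take $a=\ell$ and $x=y=0$. Otherwise take $u$ and $I$ from Lemma~\ref{lem:stretch}(iii). Distinct stretches get distinct pairs $(u,I)$, because their right ends differ. If $u$ satisfies Lemma~\ref{lem:runs}(a), take $y=\ell$, $d=1$ and $a=x=J=0$.

Now let $u$ satisfy Lemma~\ref{lem:runs}(b). Take $J$ and $K$ from there and put $d=|\exp(A_0)|$. Since $|R\triangle K|\le\Delta+s^2$, the length of a piece differs by at most $\Delta+s^2$ from the length of the intersection of its phrase with $K$. The phrase is a node of the derivation tree, so there are two possibilities.
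\begin{itemize}
\item The phrase lies strictly inside a symbol of $W^*$. Then it is disjoint from $K$, or is a descendant of one of the symbols in~\eqref{eq:binary}. So the intersection has length less than $d$, or exactly $d2^j$ for some $j$. We take $y=0$ and, respectively, $x=0$ or $x=1$.
\item The phrase is a union of symbols of $W^*$. Then the intersection is spelled by a factor $A_J^{\,y}A_{j_e}\cdots A_{j_{e'}}$ of the word~\eqref{eq:binary}. We take this $y$, together with $j=j_{e'}$ and $x=\sum_{i=e}^{e'}2^{j_i-j}$, so that $\log(x+1)\le j_e-j_{e'}+1$. If the factor has no symbol other than $A_J$, we take $x=0$.
\end{itemize}
In both cases~\eqref{eq:rep} holds with $|a|\le\Delta+s^2+2D\le2\Delta$.

\emph{The cost of the $x$'s.} For different pieces of $R$, the integer intervals $[j_{e'},j_e]$ are disjoint. They lie in $[0,\log|K|]$, and $|K|\le|R|+s^2\le2|R|$. So if $R$ has $c_R$ nonempty pieces, then in all cases
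\[
\sum_{\text{pieces of }R}\log(x+1)\le\log(|R|+1)+\Oh(c_R)\enspace.
\]
If $R$ is not the last stretch, Lemma~\ref{lem:stretch}(i) gives $\log(|R|+1)\le-\log\mu(|R|\mid q_R)+\log s$. For the last stretch, $\log(|R|+1)=\Oh(c)$ by~\eqref{eq:assume}. At most $2c$ stretches have a nonempty piece. Therefore
\begin{equation}\label{eq:x}
\sum_{\text{pieces}}\log(x+1)\ \le\sum_{R\text{ not inner, not last}}-\log\mu(|R|\mid q_R)\ +\ \Oh(c\log M)\enspace.
\end{equation}

\emph{The cost of the $y$'s and $t$'s.} Fix $u\in U$. The values $y$ in the stretches assigned to $u$ sum to at most $ms^2+m\Delta+D(m+2sF)$ in case (a), and to at most $2F$ in case (b). By~\eqref{eq:assume} and $|U|\le s$, all values $y$ together sum to at most $cM^{\Oh(1)}$. The values $t$ sum to $m-1\le2cM$. By concavity of the logarithm,
\[
\sum_{\text{pieces}}\log(y+1)+\sum_{\text{phrases}}\log\bigl((t+1)(t+2)\bigr)=\Oh(c\log M)\enspace.
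\]

\emph{The total.} The factors $1/s$ and $1/Z$ also cost $\Oh(c\log M)$. What remains are the terms $-\log\rho$ of the surprises, the terms $-\log\mu$ of the inner stretches, and the sum on the right of~\eqref{eq:x}. These are distinct terms of~\eqref{eq:split}, so they add up to at most $E$. Lemma~\ref{lem:gibbs} gives $cH_0(Y)\le E+\Oh(c\log M)$.
\end{proof}

\end{document}
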